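\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Vortices in the ABJM Model without an Ansatz:\\ Classification, Moduli, and Sharp Existence Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quote}
{\bfseries Abstract.} The half-BPS vortex equations of the mass-deformed ABJM theory are treated for gauge groups of every rank and with no ansatz. Every smooth solution splits into a flat vacuum and holomorphic chains. On the plane, the finite-energy solutions are classified by flags of polynomial modules. This gives the dimension of the moduli space in every vacuum, answering a question of Han and Yang, and the exact rate of decay at infinity. Over a doubly periodic domain, explicit linear inequalities on the ranks and fluxes are shown to be necessary and sufficient for existence.
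\end{quote}

\section{Introduction}

Chern--Simons gauge fields coupled to scalar matter describe the low-energy dynamics of M2-branes through the theory of Aharony, Bergman, Jafferis, and Maldacena (ABJM) \cite{abjm}. This theory has a mass deformation which keeps all of its supersymmetry and has finitely many classical vacua \cite{CKK,GRVV}. Kim, Kim, Kwon, and Nakajima \cite{kkkn} derived the equations for its half-BPS vortices. Besides a Cauchy--Riemann equation and two Gauss laws, they contain a long list of cubic constraints on four matrix-valued fields. Solutions have been obtained by choosing special forms of the matrices that satisfy the constraints \cite{ak,Go,kkkn}. It is recorded in \cite[\S3.3]{Go} that, for the gauge group $U(N)\times U(N)$, the constraints had been solved completely only when $N=2,3$.

The existence theory has relied on the same reductions. Lieb and Yang \cite{LY} treated that of Auzzi and Kumar \cite{ak}. Han and Yang \cite{HY} treated the reduction of \cite{kkkn} to $N-1$ scalar equations. They proved that prescribed vortex points determine a unique planar solution, which decays exponentially, and they found the exact condition for a doubly periodic solution to exist. They ended by asking for the dimension of the moduli space when no ansatz is made.

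In this paper we remove the ansatz from the theorem of Han and Yang. We first solve the constraints for all ranks. They allow $Y^1$ to couple to $Y^3$ and $Y^4$, but a Liouville theorem rules this coupling out, and what remains is a system of non-Abelian chain vortex equations. We then classify all finite-energy planar solutions, count their moduli, and find their leading behavior at infinity. Finally we decide exactly which ranks and fluxes occur over a doubly periodic domain. Planar solutions of infinite energy are reduced to chains, but we do not classify them.

Several ingredients are due to others. After the reduction and an a priori bound, planar existence and uniqueness follow from the theorem of Venugopalan and Woodward \cite{VW}, which extends that of Jaffe and Taubes \cite{JT}. The resulting varieties are known as Laumon or handsaw spaces \cite{Nak}, and they appear as vortex moduli spaces of linear quiver gauge theories in \cite{FNO}. General, non-sharp, power bounds at infinity are due to Ziltener \cite{Z}. On the torus we use the correspondence of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG}. For chains with \emph{equal} coupling constants, inequalities like ours were shown to be necessary by Garc\'ia-Prada and Heinloth \cite{GH} and sufficient by Bradlow, Garc\'ia-Prada, Gothen, and Heinloth \cite{BGGH}. The ABJM couplings are all different, and one of them may vanish, so these results do not apply. We adapt the test objects of \cite{GH} and the use of Hom complexes in \cite{AGS,BGGH}, and we replace wall-crossing by an argument special to genus one.

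Section 2 states the equations and the results. Section 3 solves the constraints. Section 4 treats the plane. Section 5 treats the doubly periodic problem, whose limiting case $a=0$ is completed in Section 6. Section 7 gives examples.

\section{Classification of vortices in the ABJM model}

We work over the plane $\mathbb{R}^2=\C$ or a flat torus $\Omega$. The fields are unitary connections $A,\hat A$ on Hermitian bundles $V,\hat V$, and four maps $Y^1,\dots,Y^4:\hat V\to V$. On $\Omega$ this is the 't Hooft periodic boundary condition. In the ABJM model both bundles have rank $N$, but we allow any ranks. The level $k$ and the mass $\mu$ are positive, and $\lambda=4\mu^2$. Matrix norms are Hilbert--Schmidt norms. Put
\[
D_iY=\partial_iY+\ri A_iY-\ri Y\hat A_i,\qquad
\beta^{AB}_C=\frac{2\pi}{k}\big(Y^AY_C^\dagger Y^B-Y^BY_C^\dagger Y^A\big).
\]
The half-BPS equations \cite[(3.5), (3.7), (3.8)]{kkkn} are
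\begin{gather}
(D_1+\ri D_2)Y^1=0,\qquad D_1Y^A=D_2Y^A=0\quad(A=2,3,4),\label{b1}\\
\begin{gathered}
D_0Y^1=\ri(\beta^{21}_2+\mu Y^1),\qquad D_0Y^2=-\ri(\beta^{12}_1+\mu Y^2),\\
D_0Y^A=-\ri\beta^{1A}_1\quad(A=3,4),
\end{gathered}\label{b2}\\
\begin{gathered}
\beta^{31}_3=\beta^{41}_4=\beta^{21}_2+\mu Y^1,\qquad \beta^{43}_4=\mu Y^3,\qquad \beta^{34}_3=\mu Y^4,\\
\beta^{32}_3=\beta^{42}_4=\beta^{23}_2=\beta^{24}_2=0,\qquad \beta^{BC}_A=0\quad(A,B,C\text{ distinct}).
\end{gathered}\label{b3}
\end{gather}
We have taken the sign $s=-1$ in \cite{kkkn}; the other sign is obtained by a reflection. The magnetic fields $B=F_{12}$ and $\hat B=\hat F_{12}$ obey the Gauss laws
\begin{equation}\label{b4}
\frac{k}{2\pi}B=\ri\big(D_0Y^AY_A^\dagger-Y^AD_0Y_A^\dagger\big),\qquad
\frac{k}{2\pi}\hat B=\ri\big(Y_A^\dagger D_0Y^A-D_0Y_A^\dagger Y^A\big).
\end{equation}
We read \eqref{b2} as the definition of $D_0Y^A$. A \emph{solution} is thus a smooth spatial configuration satisfying \eqref{b1}, \eqref{b3}, and \eqref{b4}. Every solution will turn out to be static for suitable $A_0,\hat A_0$. On solutions the potential equals $|D_0Y|^2$, by \cite[(2.12), (3.3)]{kkkn}, so the energy is
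\[
\mathcal E=\int\big(|D_1Y|^2+|D_2Y|^2+2|D_0Y|^2\big)\,\ud x .
\]
We normalize the scalars by $(Y^1,Y^2,Y^3,Y^4)=\sqrt{k\mu/2\pi}\,(\Phi,Q,S,T)$.

Two kinds of solutions will be the building blocks. Call a solution \emph{inert} if $\Phi=Q=0$. It is then flat and has zero energy. On the plane the inert solutions are constant vacua, of which there are finitely many up to gauge \cite{CKK,GRVV}.

For the second kind, fix $a\ge0$ and put $\alpha_j=a^2+j$. A \emph{chain solution} consists of Hermitian bundles $E_0,\dots,E_\ell$ of ranks $N_j\ge1$, with unitary connections and holomorphic maps $\phi_j:E_j\to E_{j-1}$, whose magnetic fields satisfy
\begin{equation}\label{ch}
B_j=2\mu^2\alpha_jm_j,\qquad m_j=1+\phi_{j+1}\phi_{j+1}^*-\phi_j^*\phi_j,\qquad 0\le j\le\ell .
\end{equation}
Here $\phi_0=\phi_{\ell+1}=0$. We regard it as an ABJM configuration by setting
\[
V=\bigoplus_jE_j,\quad \hat V=\bigoplus_{\alpha_j>0}E_j,\quad \Phi=\bigoplus_j\phi_j,\quad Q=\bigoplus_j\sqrt{\alpha_j},\quad S=T=0 .
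\]
The ansatz studied in \cite{HY} is the case $N_0=\dots=N_\ell=1$, $\ell=N-1$. There $\phi_i$ is a complex field $f_i$ with zeros $p_{i,1},\dots,p_{i,n_i}$, and \eqref{ch} gives
\begin{equation}\label{hy}
\Delta\ln|f_i|^2=\lambda\Big(\sum_{j=1}^\ell R_{ij}|f_j|^2-1\Big)+4\pi\sum_s\delta_{p_{i,s}},\qquad 1\le i\le\ell .
\end{equation}
The matrix $R$ is symmetric and tridiagonal, with $R_{ii}=\alpha_{i-1}+\alpha_i$ and $R_{i,i+1}=-\alpha_i$. The numbers $r_i=\sum_j(R^{-1})_{ij}$ are positive \cite{HY}.

Our first theorem needs no boundary or energy condition.

\begin{theorem}\label{t1}
Every solution over $\mathbb{R}^2$ or $\Omega$ is the orthogonal direct sum of an inert solution and chain solutions, at most one of which has $a=0$. Conversely, every such sum is a solution.
\end{theorem}

To describe planar solutions, consider flags of $\C[z]$-submodules
\begin{equation}\label{flag}
\C[z]^{N_0}=M_0\supset M_1\supset\dots\supset M_\ell,\qquad \rk M_j=N_j .
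\end{equation}
Let $P_j(z)$ be a matrix whose columns are a basis of $M_j$. The \emph{degree} $d_j$ is the largest degree of a maximal minor of $P_j$, so $d_0=0$. For general $z$, the column spaces of the $P_j(z)$ form a flag in $\C^{N_0}$. This defines a holomorphic map $u$ from $\PP^1$ to the variety of flags of dimensions $(N_j)$. We always set $N_{\ell+1}=d_{\ell+1}=0$.

\begin{theorem}\label{t2}
Consider solutions over $\mathbb{R}^2$.

(i) A solution has finite energy if and only if it is the sum of a constant inert solution and at most one chain solution of finite energy. Such a chain has $a=0$ and $N_0\ge N_1\ge\dots\ge N_\ell$.

(ii) Gauge classes of finite-energy chain solutions of these ranks correspond bijectively to flags \eqref{flag} modulo $U(N_0)$. In a parallel frame of $E_0$, the module $M_j$ consists of the polynomial vectors that are images of holomorphic sections of $E_j$ under $\phi_1\cdots\phi_j$.

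(iii) The fluxes and the energy are quantized:
\[
\int\tr B_j\,\ud x=2\pi d_j,\qquad \mathcal E=k\mu\sum_jd_j .
\]

(iv) Fix the ranks, the degrees, and the vacuum $u(\infty)$ at infinity. The resulting moduli space $\mathcal M$ of flags is nonempty if and only if all $d_j\ge0$ and $d_j\ge d_{j-1}$ whenever $N_j=N_{j-1}$. It is a smooth complex variety, and
\begin{equation}\label{dim}
\dim_{\mathbb R}\mathcal M=2\sum_{j=1}^\ell(N_{j-1}-N_{j+1})\,d_j .
\end{equation}
The gauge classes in (ii) with these degrees are the orbits in $\mathcal M$ of the unbroken group $\prod_jU(N_j-N_{j+1})$.
\end{theorem}

In the next theorem $r=|x|\to\infty$, $\omega=x/r$, and $c(\omega)$ denotes a positive continuous function on the circle.

\begin{theorem}\label{t3}
Consider a planar solution with $0<\mathcal E<\infty$, and let $u$ be the map of its chain. Then $|B|\le C\tr B$ near infinity, and one of the following holds.

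(i) The map $u$ is not constant. If it takes the value $u(\infty)$ at $\infty$ with multiplicity $\nu$, then $\tr B=(c+o(1))\,r^{-2\nu-2}$ with a constant $c>0$.

(ii) The map $u$ is constant, and $\tr B=(c(\omega)+o(1))\,r^{-1/2}\re^{-2\mu r}$.

\noindent Moreover, for every $a\ge0$, a solution of \eqref{hy} with $|f_i|^2\to r_i$ and at least one vortex satisfies
\begin{equation}\label{sharp}
1-|f_i|^2/r_i=(c(\omega)+o(1))\,r^{-1/2}\re^{-2\mu r},
\end{equation}
with the same function $c(\omega)$ for all $i$.
\end{theorem}

Formula \eqref{sharp} also corrects the exponent $2\mu(1-\vep)\sqrt{\lambda_0}$ stated in the arXiv version of \cite{HY}, where $\lambda_0$ is twice the least eigenvalue of $R$. For $N=3$ and $a=0$ one has $\lambda_0=4-2\sqrt2>1$, so that exponent is too large. The linearization at infinity is governed by $R\,\mathrm{diag}(r_i)$ rather than by $R$.

Over $\Omega$ the fluxes $d_j=\frac1{2\pi}\int_\Omega\tr B_j\,\ud x=-\deg E_j$ are integers. Put $\tau=\mu^2|\Omega|/\pi$ and
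\begin{align*}
I_{pq}&=\sum_{j=p}^{q-1}\Big(\tau(N_j-N_q)-\frac{d_j-d_q}{\alpha_j}\Big),&&0\le p\le q\le\ell+1,\\
J_{pq}&=\sum_{j=p+1}^{q}\Big(\tau(N_p-N_j)-\frac{d_p-d_j}{\alpha_j}\Big),&&0\le p\le q\le\ell ,
\end{align*}
omitting $I_{0q}$ when $a=0$.

\begin{theorem}\label{t4}
Let $N_0,\dots,N_\ell$ be arbitrary positive integers and $d_0,\dots,d_\ell$ arbitrary integers. A chain solution over $\Omega$ with these ranks and fluxes exists if and only if

(i) for $a>0$: $\ I_{0,\ell+1}=0$, and all $I_{pq}\ge0$ and all $J_{pq}\ge0$;

(ii) for $a=0$: $\ d_0=0$, all $d_q\ge0$, all $I_{pq}\ge0$ with $p\ge1$, and all $J_{pq}\ge0$.

\noindent Every such solution satisfies
\begin{equation}\label{quant}
\int_\Omega|\phi_p|^2\,\ud x=\frac{\pi}{\mu^2}I_{p,\ell+1}\quad(1\le p\le\ell),\qquad \mathcal E=k\mu\sum_jd_j .
\end{equation}
\end{theorem}

Together, Theorems \ref{t1} and \ref{t4} determine all ranks and fluxes of doubly periodic solutions of \eqref{b1}--\eqref{b4}.

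\section{Solution of the constraints}

\subsection{Algebraic splitting}

Regard a map $X:\hat V\to V$ as an endomorphism of $W=V\oplus\hat V$ that vanishes on $V$. Put $H_X=XX^*+X^*X$. Then $[H_X,X']=XX^*X'-X'X^*X$, and in particular $[H_X,X]=0$. The constraints \eqref{b3} become
\begin{gather}
[H_S,\Phi]=[H_T,\Phi]=[H_Q,\Phi]+\Phi,\label{c1}\\
[H_T,S]=S,\qquad [H_S,T]=T,\label{c2}\\
[H_S,Q]=[H_T,Q]=[H_Q,S]=[H_Q,T]=0,\label{c3}\\
XX'^*X''=X''X'^*X\quad\text{for three different fields among }\Phi,Q,S,T.\label{c4}
\end{gather}
Equations \eqref{b2} say that $D_0X=-\ri\mu Z_X$, where
\[
Z_\Phi=-[H_Q,\Phi]-\Phi,\quad Z_Q=[H_\Phi,Q]+Q,\quad Z_S=[H_\Phi,S],\quad Z_T=[H_\Phi,T].
\]
For $\cB=B\oplus\hat B$, the Gauss laws read
\begin{equation}\label{gauss}
\cB=\mu^2\sum_{X=\Phi,Q,S,T}\big(XZ_X^*+Z_X^*X+Z_XX^*+X^*Z_X\big).
\end{equation}
Let $H=H_S+H_T$. By \eqref{b1}, the nonnegative operators $H$ and $H_Q$ are parallel. Their eigenvalues are therefore constant and their eigenbundles are parallel.

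\begin{lemma}\label{l1}
We have $HH_Q=0$. Moreover $\Phi=\Phi'+\Psi$, where both terms are holomorphic and
\[
H\Phi'=\Phi'H=0,\quad [H_Q,\Phi']=-\Phi',\qquad H_Q\Psi=\Psi H_Q=0,\quad [H,\Psi]=2\Psi .
\]
\end{lemma}

\begin{proof}
By \eqref{c3}, the maps $Q,S,T$ and their adjoints preserve each eigenbundle of $H_Q$. On the eigenbundle with eigenvalue $g>0$, identify the parts in $\hat V$ and $V$ by the unitary map $Q/\sqrt g$. Then \eqref{c3} gives $TT^*=T^*T$, and \eqref{c4} gives $T^*S=ST^*$ and $ST=TS$. Hence $S=TT^*S-ST^*T=0$ there, by \eqref{c2}. In the same way $T=0$ there. This proves $HH_Q=0$.

In the identity $Q\Phi^*S=S\Phi^*Q$ the two sides now have orthogonal ranges, so both vanish. The same holds with $T$ in place of $S$. Thus $\Phi$ has no component, in either direction, between the range of $H$ and the range of $H_Q$.

Consider a nonzero component of $\Phi$ from the joint eigenvalue $(g,h)$ of $(H_Q,H)$ to $(g',h')$. By what we have shown, either $h=h'=0$ or $g=g'=0$. By \eqref{c1}, $h'-h=2(g'-g+1)$. So $g'=g-1$ in the first case and $h'=h+2$ in the second. Let $\Phi'$ and $\Psi$ be the sums of the components of the two kinds. They are holomorphic because the eigenbundles are parallel.
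\end{proof}

\subsection{A Liouville theorem}

We use the Keller--Osserman bound: if $f\ge0$ is smooth on $\mathbb R^2$ and $\Delta f\ge cf^2-C$, with $c>0$ and $C\ge0$, then $f\le\sqrt{C/c}$. To see this, note that $\sqrt{C/c}+24c^{-1}t^2(t^2-|x-x_0|^2)^{-2}$ is a supersolution on the disc $|x-x_0|<t$ which blows up on the boundary, and let $t\to\infty$. The bound also holds on $\Omega$, by lifting to the plane.

\begin{lemma}\label{l2}
For every solution, $\Psi=0$.
\end{lemma}

\begin{proof}
Write $\langle X,Z\rangle=\tr Z^*X$ and $\str=\tr_V-\tr_{\hat V}$. For any endomorphism $K$ preserving $V$ and $\hat V$,
\begin{equation}\label{str}
\str\big(K(XZ^*+Z^*X)\big)=\langle[K,X],Z\rangle .
\end{equation}
Since $(D_1+\ri D_2)\Psi=0$, we have $(D_1^2+D_2^2)\Psi=[\cB,\Psi]$. Using \eqref{str} twice, together with \eqref{gauss}, we obtain
\[
\tfrac12\Delta|\Psi|^2\ge\langle[\cB,\Psi],\Psi\rangle=\str(\cB H_\Psi)=2\mu^2\sum_X\mathrm{Re}\,\langle[H_\Psi,X],Z_X\rangle .
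\]
The range of $\Psi$ lies in the range of $H$, and the range of $\Phi'^*$ lies in the range of $H_Q$. So Lemma \ref{l1} gives $\Psi^*\Phi'=0$ and $\Phi'\Psi^*=0$. It follows that $H_\Phi=H_{\Phi'}+H_\Psi$ and $[H_\Psi,\Phi]=0$. Lemma \ref{l1} also gives $[H_\Psi,Q]=0$, $Z_S=[H_\Psi,S]$, and $Z_T=[H_\Psi,T]$. Therefore
\[
\Delta|\Psi|^2\ge4\mu^2\big(|Z_S|^2+|Z_T|^2\big).
\]
On the other hand, \eqref{str} gives
\[
2|\Psi|^2=\langle[H,\Psi],\Psi\rangle=\str(HH_\Psi)=\langle Z_S,S\rangle+\langle Z_T,T\rangle .
\]
By the Cauchy--Schwarz inequality,
\[
\big(|S|^2+|T|^2\big)\,\Delta|\Psi|^2\ge16\mu^2|\Psi|^4 .
\]
The factor on the left is constant, so the Keller--Osserman bound gives $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Now $\Phi=\Phi'$, and $Z_\Phi=Z_S=Z_T=0$. The sum of the range of $H$ and of $\hat V\cap\ker H_Q$ is a summand on which $\Phi=Q=0$. This is the inert part.

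On its orthogonal complement $S=T=0$, and $Q$ is injective on the part lying in $\hat V$. For each eigenvalue $\alpha>0$ of $H_Q$, identify the two eigenbundles in $\hat V$ and $V$ by the parallel isometry $Q/\sqrt\alpha$. The field $\Phi$ lowers the eigenvalue by one. So the complement splits according to the maximal strings $a^2,a^2+1,\dots,a^2+\ell$ of eigenvalues. On such a string $Z_Q=\bigoplus\sqrt{\alpha_j}\,m_j$, and \eqref{gauss} becomes \eqref{ch}. The converse follows by substitution.
\end{proof}

Let $\Pi$ be the projection onto $V$. Take $A_0\oplus\hat A_0=-\mu(H_\Phi+H_Q+\Pi)$ on the chains and zero on the inert part. Then \eqref{b2} holds with time-independent fields, as claimed in Section 2.

We record three identities for a chain solution, writing $|\phi|^2=\sum|\phi_j|^2$. They follow from the definitions and from $(D_1^2+D_2^2)\phi_j=B_{j-1}\phi_j-\phi_jB_j$:
\begin{gather}
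|\phi_p|^2=\sum_{j\ge p}\tr(1-m_j),\qquad 0\le p\le\ell,\label{i1}\\
\mathcal E=\frac{k\mu}{2\pi}\int\Big(|D\phi|^2+2\mu^2\sum_j\alpha_j|m_j|^2\Big)\ud x,\label{i2}\\
\tfrac12\Delta|\phi|^2=|D\phi|^2+\sum_j\tr B_j(m_j-1)=|D\phi|^2+2\mu^2\sum_j\alpha_j|m_j|^2-\tr B .\label{i3}
\end{gather}

\section{Planar case}

If $a>0$, then \eqref{i1} with $p=0$ gives $\sum\tr m_j=\sum N_j$, so the energy \eqref{i2} is infinite. We therefore take $a=0$. Then $E_0$ is flat, and we fix a parallel unitary frame of it. From now on $m=(m_1,\dots,m_\ell)$ and $\rho^2=\sum_jj|m_j|^2$.

By \eqref{i1}, $|\phi|^2\le C(1+\rho)$. So \eqref{i3} gives $\Delta|\phi|^2\ge c|\phi|^4-C$, and $\phi$ and $B$ are bounded. In a radial gauge on any unit disc the connections are then uniformly bounded. The Cauchy--Riemann equation shows that $\rho$ is uniformly continuous. If $\mathcal E<\infty$, then $\rho\in L^2$, and hence
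\begin{equation}\label{rho0}
\rho\to0\quad\text{as }|x|\to\infty .
\end{equation}
Where $\rho<1$, the operator $\phi_j^*\phi_j=1-m_j+\phi_{j+1}\phi_{j+1}^*$ is positive definite, so every $\phi_j$ is injective. Thus $N_0\ge\dots\ge N_\ell$, and Theorem \ref{t2}(i) is proved.

\subsection{The vacuum manifold}

Let $\mathcal X=\bigoplus_{j=1}^\ell\mathrm{Hom}(\C^{N_j},\C^{N_{j-1}})$ and $K=\prod_{j\ge1}U(N_j)$. Then $m$ is a moment map for the action of $K$ on $\mathcal X$, and it is proper by \eqref{i1}. Let $\mathcal X^\circ$ be the set where all $\phi_j$ are injective, and put $\Pi_j=\phi_1\cdots\phi_j$. The images of the $\Pi_j$ form a flag $u(\phi)$. This makes $\mathcal X^\circ$ a principal $K^{\C}$-bundle over the flag variety.

For Hermitian matrices $\xi=(\xi_1,\dots,\xi_\ell)$, with $\xi_0=0$, put $(L\xi)_j=\xi_{j-1}\phi_j-\phi_j\xi_j$. The map $L$ is injective when $\phi\in\mathcal X^\circ$, and
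\begin{equation}\label{dm}
\langle \ud m(\psi),\xi\rangle=2\,\mathrm{Re}\,\langle\psi,L\xi\rangle\qquad(\psi\in\mathcal X).
\end{equation}

Every $K^\C$-orbit in $\mathcal X^\circ$ contains a zero of $m$. Indeed, given a flag $U_0\supset\dots\supset U_\ell$, let $\phi_j:U_j\to U_{j-1}$ be multiplication by $\sqrt{p-j+1}$ on $U_p\ominus U_{p+1}$ for each $p\ge j$. Consider the Kempf--Ness function
\[
\kappa(\phi)=|\phi|^2-\sum_{j=1}^\ell\ln\det(\Pi_j^*\Pi_j)+\text{const}.
\]
Along the curve $\re^{t\xi}\cdot\phi$, its first derivative is $2\langle m,\xi\rangle$ and its second is $4|L\xi|^2$. So in each orbit the zeros of $m$ are the minima of $\kappa$, and they form one $K$-orbit. Hence $m^{-1}(0)$ is one orbit of $U(N_0)\times K$. Choose the constant so that $\kappa=0$ on it. Since $0$ is a regular value of the proper map $m$, we get
\begin{equation}\label{kappa}
\kappa\ge0\ \text{ on }\mathcal X^\circ,\qquad \kappa\le C\rho^2\ \text{ for small }\rho .
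\end{equation}

\subsection{Existence, uniqueness, and moduli}

We use the following case of \cite[Theorem 1.1]{VW}.

\begin{quote}\it
Let a compact connected group $K$, with an invariant inner product on its Lie algebra, act unitarily on a vector space $\mathcal X$ with a proper moment map. Suppose that $K^\C$ acts freely on the union $\mathcal X^{ss}$ of the orbits meeting the zero level. Consider pairs consisting of a holomorphic $K^\C$-bundle on $\PP^1$ and a holomorphic section of the associated $\mathcal X$-bundle whose value at $\infty$ lies in $\mathcal X^{ss}$. Each such pair has a reduction to $K$ over $\C$ that solves the vortex equation. This gives a bijection between isomorphism classes of pairs and gauge classes of finite-energy vortices on $\C$ with bounded image.
\end{quote}

The convexity hypothesis of \cite{VW} holds automatically for a linear action with a proper moment map. In our case $\mathcal X^{ss}=\mathcal X^\circ$. If the $j$th factor of the Lie algebra is given a weight proportional to $1/j$, the vortex equation is \eqref{ch} and its energy is equivalent to \eqref{i2}. We have shown that the image is always bounded.

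The pairs are chains $\bar E_\ell\to\dots\to\bar E_1\to\bar E_0=\cO^{N_0}$ on $\PP^1$ whose maps are injective on the fibers at $\infty$. Their isomorphism classes are the flags of subsheaves of $\cO^{N_0}$ that are subbundles near $\infty$. Restriction to $\C$ identifies these with the flags \eqref{flag}, and $\deg\bar E_j=-d_j$. The parallel frame of $E_0$ is unique up to $U(N_0)$. This proves Theorem \ref{t2}(ii).

The conditions on the degrees in Theorem \ref{t2}(iv) are clearly necessary. If they hold, let $M_j$ be generated by $e_1,\dots,e_{N_j-1},z^{d_j}e_{N_j}$, where the $e_i$ are the standard basis vectors. This gives a flag of degrees $(d_j)$.

The flags of given degrees form an open subset of a flag Quot scheme. Its tangent space is $H^0(\mathcal T)$ and its obstructions lie in $H^1(\mathcal T)$ (see \cite{CF}), where $\mathcal T$ is the cokernel of the injective sheaf map
\[
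\bigoplus_{j\ge1}\mathcal End(\bar E_j)\longrightarrow\bigoplus_{j\ge1}\mathcal Hom(\bar E_j,\bar E_{j-1}),\qquad \xi\mapsto L\xi .
\]
Because $GL(N_0)$ is transitive on the flag variety, the natural map $\mathcal End(\cO^{N_0})\to\mathcal T$ is generically onto. Hence $H^1(\mathcal T)=H^1(\mathcal T(-1))=0$. So the scheme is smooth and evaluation at $\infty$ is a submersion. Its fiber $\mathcal M$ has complex dimension
\[
h^0(\mathcal T(-1))=\deg\mathcal T=\sum_{j=1}^\ell(N_{j-1}d_j-N_jd_{j-1}),
\]
which gives \eqref{dim}. Finally, $U(N_0)$ is transitive on flags with stabilizer $\prod U(N_j-N_{j+1})$. This proves Theorem \ref{t2}(iv).

\subsection{Behavior at infinity and quantized fluxes}

Put $\sigma=\sum_j\Delta\ln\det(P_j^*P_j)$. This is a positive measure of mass $4\pi\sum d_j$. Apart from finitely many point masses, it is the pull-back by $u$ of a K\"ahler form on the flag variety. If $u$ is constant, it consists of the point masses alone. Otherwise, near infinity,
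\[
\sigma=(c+o(1))\,r^{-2\nu-2},\quad c>0,\qquad |\ud u|^2\le C\sigma .
\]

\begin{lemma}\label{l3}
If $u$ is not constant, then $\rho=O(r^{-2\nu-2})$. If $u$ is constant, then $\rho=O(r^{-1/2}\re^{-\sqrt\lambda r})$.
\end{lemma}

\begin{proof}
We work near infinity, where $\rho$ is small by \eqref{rho0}. First we claim that
\begin{equation}\label{Dphi}
|D\phi|^2\le C\big(|Dm|^2+|\ud u|^2\big).
\end{equation}
Let $\psi=D_1\phi$, so that $D_2\phi=\ri\psi$. If $\ud u(\psi)=0$, then $\psi$ is tangent to the $K^\C$-orbit of $\phi$. If $\ud m(\psi)=\ud m(\ri\psi)=0$, then $\psi$ is orthogonal to that orbit, by \eqref{dm}. So these three linear maps have no common kernel. Since $\{\rho\le1/2\}$ is a compact subset of $\mathcal X^\circ$, the claim follows.

Next let $\xi_j=jm_j$. We use the identity
\[
|(j-1)v-jv'|^2=j(j-1)|v-v'|^2+j|v'|^2-(j-1)|v|^2
\]
with $v=m_{j-1}\phi_j$ and $v'=\phi_jm_j$. Summing over $j$ gives
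\[
|L\xi|^2\ge\sum_jj\big(|\phi_jm_j|^2-|m_j\phi_{j+1}|^2\big)=\sum_jj\tr\big(m_j^2(1-m_j)\big)\ge(1-\rho)\rho^2 .
\]
Now $(D_1^2+D_2^2)\phi=2\mu^2L\xi$, and $(D_1^2+D_2^2)m$ equals $\ud m(2\mu^2L\xi)+O(|D\phi|^2)$. By \eqref{dm},
\[
\tfrac12\Delta\rho^2\ge\sum_jj|Dm_j|^2+\lambda|L\xi|^2-C\rho|D\phi|^2 .
\]
Combine this with \eqref{Dphi} and with $|\nabla\rho|^2\le\sum j|Dm_j|^2$. Where $\rho>0$, we find
\[
\Delta\rho+C|\nabla\rho|^2\ge\lambda(1-C\rho)\rho-C|\ud u|^2 .
\]
Hence $y=(\re^{C\rho}-1)/C$ satisfies, where it is positive,
\[
\Delta y\ge\lambda(1-C'y)y-C'|\ud u|^2 .
\]

We apply the maximum principle outside a large disc. If $u$ is not constant, a large multiple of $r^{-2\nu-2}$ is a supersolution. If $u$ is constant, comparison with an exponential first gives $y=O(\re^{-3\sqrt\lambda r/4})$. Then $\Delta y\ge\lambda y-C\re^{-3\sqrt\lambda r/2}$. We now compare with $C_1K_0(\sqrt\lambda r)-C_2\re^{-3\sqrt\lambda r/2}$, choosing first $C_2$ and then $C_1$ large. Here $K_0$ is the modified Bessel function, and $K_0(t)\sim\sqrt{\pi/2t}\,\re^{-t}$.
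\end{proof}

\begin{lemma}\label{l4}
Let $w\in L^1_{\rm loc}$ tend to zero at infinity. Suppose that $(\lambda-\Delta)w=\varrho$, where $\varrho$ is a nonzero finite positive measure having a density near infinity.

(a) If the density is $(c+o(1))r^{-n}$, then $w=(c/\lambda+o(1))r^{-n}$.

(b) If the density is $O(\re^{-(1+\delta)\sqrt\lambda r})$ with $\delta>0$, then $w=(c(\omega)+o(1))r^{-1/2}\re^{-\sqrt\lambda r}$, where
\[
c(\omega)=(8\pi\sqrt\lambda)^{-1/2}\int\re^{\sqrt\lambda\,\omega\cdot x'}\,\ud\varrho(x')>0 .
\]
\end{lemma}

\begin{proof}
By the maximum principle, $w=\frac1{2\pi}K_0(\sqrt\lambda|\cdot|)*\varrho$. The kernel has integral $1/\lambda$ and decays exponentially, which gives (a). In (b), the region $|x'|>r/2$ contributes $O(\re^{-(1+\delta/4)\sqrt\lambda r})$. On the rest, use the asymptotics of $K_0$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} and Theorem \ref{t2}(iii)]
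The columns of $P_j$ define a holomorphic frame of $E_j$. Its Gram matrix $h_j$ satisfies
\begin{equation}\label{gram}
\det(P_j^*P_j)=\det h_j\,\det(\Pi_j^*\Pi_j),\qquad \Delta\ln\det h_j=2\tr B_j .
\end{equation}
By Lemma \ref{l3}, $B$ is integrable. If $\Delta f$ is integrable, the circular means of $f$ are $(\frac1{2\pi}\int\Delta f+o(1))\ln r$. Apply this to $\ln\det h_j=2d_j\ln r+O(1)$ to get $\int\tr B_j=2\pi d_j$. Apply it to the bounded function $|\phi|^2$, and use \eqref{i2} and \eqref{i3}, to get $\mathcal E=k\mu\sum d_j$.

Summing \eqref{i1} over $p\ge1$ gives $2\tr B=\lambda(\sum jN_j-|\phi|^2)$. Put
\[
w=\kappa+\frac2\lambda\tr B=\text{const}-\sum_j\ln\det(\Pi_j^*\Pi_j).
\]
Then $w\to0$ at infinity. By \eqref{gram}, $\Delta w=2\tr B-\sigma$, that is,
\[
(\lambda-\Delta)w=\lambda\kappa+\sigma .
\]
The right side is a positive measure, and it is nonzero when $\mathcal E>0$. By \eqref{kappa} and Lemma \ref{l3}, Lemma \ref{l4} applies and $\kappa=o(w)$. This gives (i) and (ii) of Theorem \ref{t3}. With Lemma \ref{l3} it also gives $|B|\le C\tr B$.

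It remains to prove \eqref{sharp}. Put $v_i=\ln(|f_i|^2/r_i)$ and $\Lambda=R\,\mathrm{diag}(r_i)$. Then $\Lambda\mathbf 1=\mathbf 1$, and $\Delta v=\lambda\Lambda(\re^v-1)$ away from the vortices. The matrix $\Lambda$ is symmetric for the inner product $(v,v')=\sum r_iv_iv_i'$, and
\[
(\Lambda v,v)=(v,v)+\sum_{i<\ell}\alpha_ir_ir_{i+1}(v_i-v_{i+1})^2 .
\]
So its least eigenvalue is $1$, and this eigenvalue is simple. Near infinity $\Delta(v,v)\ge(2-o(1))\lambda(v,v)$, and hence $(v,v)=O(\re^{-1.4\sqrt\lambda r})$. By the maximum principle, the components of $v$ along the other eigenvectors are $O(\re^{-(1+\delta)\sqrt\lambda r})$ for some $\delta>0$. Finally, $w=-\sum r_iv_i$ satisfies
\[
(\lambda-\Delta)w=\lambda\sum_ir_i(\re^{v_i}-1-v_i)+4\pi\sum_{i,s}r_i\delta_{p_{i,s}} .
\]
The right side is positive, so Lemma \ref{l4}(b) gives \eqref{sharp}.
\end{proof}

\section{Doubly periodic case}

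We view $\Omega$ as an elliptic curve. A \emph{chain} now means a sequence of holomorphic bundles and maps $E_\ell\to\dots\to E_0$, extended by zero at all other places. Given numbers $\alpha_j>0$ and $b_j$, define, for coherent sheaves and for chains of them,
\[
\theta_j(\mathcal F)=\frac{\deg\mathcal F+b_j\rk\mathcal F}{\alpha_j},\qquad \theta(F)=\sum_j\theta_j(F_j).
\]
The values relevant to \eqref{ch} are $\alpha_j=a^2+j$ and $b_j=\tau\alpha_j$. For these,
\begin{equation}\label{IJ}
I_{pq}=\sum_{j=p}^{q-1}\big(\theta_j(E_j)-\theta_j(E_q)\big),\qquad
J_{pq}=\sum_{j=p+1}^{q}\big(\theta_j(E_p)-\theta_j(E_j)\big).
\end{equation}
For other $\alpha_j,b_j$ we take \eqref{IJ} as the definition. We also allow $p=-1$ in $J_{pq}$, so that $J_{-1,q}=I_{q+1,\ell+1}-\theta(E)$.

\subsection{Necessity}

Let $E$ be a chain solution. If $a=0$, we omit the term $j=0$ from $\theta$; in that case $E_0$ is flat, so $d_0=0$. Let $F$ be a subchain of subbundles, with orthogonal projections $\pi_j$. The Chern--Weil formula gives $\deg F_j\le-\frac1{2\pi}\int\tr(\pi_jB_j)$. So, by \eqref{ch},
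\[
\theta_j(F_j)\le\frac{\mu^2}{\pi}\int\big(|\phi_j\pi_j|^2-|\pi_j\phi_{j+1}|^2\big)\ud x .
\]
Since $|\phi_{j+1}\pi_{j+1}|\le|\pi_j\phi_{j+1}|$, we get
\[
\sum_{j\ge p}\theta_j(F_j)\le\frac{\mu^2}\pi\int|\phi_p\pi_p|^2\,\ud x,
\]
with equality for $F=E$. This proves the first formula in \eqref{quant}, the inequalities $I_{p,\ell+1}\ge0$, and, when $a>0$, the equation $I_{0,\ell+1}=0$. The energy formula follows from \eqref{i2} and \eqref{i3}.

It also shows that $\theta(E/F)\ge0$, and that $\theta(F)\le0$ provided $a>0$ or $F_0=0$. These inequalities extend to chains of subsheaves, since saturation increases the degree. Applying them at a single place $i$ gives
\begin{align}
\deg\mathcal F+\tau\alpha_i\rk\mathcal F&\le0\quad\text{for subsheaves }\mathcal F\text{ of }\ker\phi_i,\label{n1}\\
\deg\mathcal F+\tau\alpha_i\rk\mathcal F&\ge0\quad\text{for quotients }\mathcal F\text{ of }\coker\phi_{i+1}.\label{n2}
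\end{align}
When $i=0$ and $a=0$, they hold because $E_0$ is flat.

Fix $q\le\ell$. Let $\mathcal K_j$ and $\mathcal C_j$ be the kernel and cokernel of $E_q\to E_j$. Then
\[
I_{pq}=\sum_{j=p}^{q-1}\big(\theta_j(\mathcal C_j)-\theta_j(\mathcal K_j)\big).
\]
The $\mathcal C_j$ with $p\le j<q$ form a quotient chain of $E$, so their contribution is nonnegative. The sheaf $\mathcal K_j$ is filtered by the sheaves $\mathcal K_{i-1}/\mathcal K_i$ with $j<i\le q$, and these embed in $\ker\phi_i$. As $\alpha_j<\alpha_i$, \eqref{n1} gives $\theta_j(\mathcal K_j)\le0$. Hence $I_{pq}\ge0$. When $a=0$, the same argument gives $\deg\mathcal K_0\le0$. The image of $E_q$ in the flat bundle $E_0$ also has nonpositive degree, so $d_q\ge0$.

Dually, let $\mathcal K_j'$ and $\mathcal C_j'$ be the kernel and cokernel of $E_j\to E_p$. Then
\[
J_{pq}=\sum_{j=p+1}^q\big(\theta_j(\mathcal C'_j)-\theta_j(\mathcal K'_j)\big).
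\]
The $\mathcal K'_j$ with $p<j\le q$ form a subchain that vanishes at the place $0$. The sheaf $\mathcal C_j'$ is filtered by quotients of $\coker\phi_{i+1}$ with $p\le i<j$, so $\theta_j(\mathcal C_j')\ge0$ by \eqref{n2}. Hence $J_{pq}\ge0$.

\subsection{The Harder--Narasimhan filtration of a general chain}

In this subsection we assume only that
\begin{equation}\label{par}
\alpha_j>0,\qquad \alpha_{j+1}/\alpha_j\ \text{ is nonincreasing},\qquad b_0<b_1<\dots<b_\ell .
\end{equation}
The \emph{slope} of a nonzero chain $F$ is $\theta(F)/\sum_j\alpha_j^{-1}\rk F_j$. Subtracting a constant from all the $b_j$ subtracts the same constant from all slopes. Stability, Harder--Narasimhan filtrations, and Jordan--H\"older filtrations refer to this slope.

For chains $F,G$, let $C(F,G)$ be the two-term complex
\[
\delta:\ \bigoplus_j\mathcal Hom(F_j,G_j)\longrightarrow\bigoplus_j\mathcal Hom(F_j,G_{j-1}),\qquad (\delta\xi)_j=\xi_{j-1}\phi^F_j-\phi^G_j\xi_j .
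\]
The space $\HH^0(C(F,G))$ consists of the morphisms from $F$ to $G$. First-order deformations of $E$ are given by $\HH^1(C(E,E))$, and obstructions lie in $\HH^2(C(E,E))$ \cite{AGS,GHS}. The following lemma extends a vanishing result of \cite{AGS,GHS} to unequal weights.

\begin{lemma}\label{l5}
If $F$ and $G$ are semistable and the slope of $F$ is at most that of $G$, then $\HH^2(C(F,G))=0$.
\end{lemma}

\begin{proof}
We may assume that $F$ has slope zero. By Serre duality, a nonzero $\HH^2$ yields maps $G_j\to F_{j+1}$, not all zero, that commute with the chain maps. Let $\mathcal R_j$ be their images, $0\le j<\ell$. They form a quotient of $G$, so $\theta(\mathcal R)\ge0$.

For each $q$, the $\mathcal R_j$ with $j\le q$, placed at $j+1$, form a subchain of $F$. So all partial sums of the numbers $\theta_{j+1}(\mathcal R_j)$ are nonpositive. By \eqref{par} and summation by parts,
\[
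0\ge\sum_j\frac{\alpha_{j+1}}{\alpha_j}\theta_{j+1}(\mathcal R_j)=\theta(\mathcal R)+\sum_j\frac{b_{j+1}-b_j}{\alpha_j}\rk\mathcal R_j>0,
\]
a contradiction.
\end{proof}

Every chain of vector spaces is a direct sum of \emph{intervals} $(p,q]$ with $-1\le p<q\le\ell$. The interval $(p,q]$ has $\C$ at the places $p+1,\dots,q$, joined by identity maps. For any chain of vector spaces $U$,
\begin{equation}\label{int}
C\big((p,q],U\big)\ \text{ has the same cohomology as }\ U_q\to U_p .
\end{equation}

\begin{proposition}\label{p1}
Suppose that $d_p\le d_q$ whenever $p<q$ and $N_p=N_q$. Then there is a chain $E$ of ranks $N_j$ and degrees $-d_j$ with the following property. Let $F$ be any proper nonzero term of its Harder--Narasimhan filtration, and let $G=E/F$. Then, for all $x,y\in\Omega$, the complex $C(F_x,G_y)$ formed from the fibers is acyclic.
\end{proposition}

\begin{proof}
\emph{Step 1. There is a chain for which $\delta$ is generically onto in $C(E,E)$.}
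For each $h\ge1$ and each maximal interval $\mathcal I$ of $\{j:N_j\ge h\}$, we take a string of line bundles on $\mathcal I$ joined by nonzero maps. Let $E$ be the direct sum of these strings. Any two of the intervals are nested or separated by a gap. So \eqref{int} shows that $\delta$ is generically onto.

It remains to choose the degrees. Choose a nondecreasing integer function $D^h$ on $\mathcal I$ which equals $d_j$ where $N_j=h$ and is constant on each maximal subinterval where $N_j>h$. The hypothesis makes this possible. Put $D^0=0$, and give the $j$th bundle of the string the degree $D^{h-1}_j-D^h_j$. As $D^{h-1}$ is constant on $\mathcal I$, these degrees are nonincreasing in $j$, so nonzero maps exist. At the place $j$ the degrees add up to $-d_j$.

\emph{Step 2. Choice of a general chain.}
The property in Step 1 is open, and it implies $\HH^2(C(E,E))=0$. So the algebraic stack of chains \cite{GHS} is smooth at such points. Hence there is a family of such chains, over a smooth irreducible variety, whose Kodaira--Spencer map is onto at every point.

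The filtrations of members of the family by chains of subbundles are parametrized by countably many schemes of finite type over the base. Stratify these schemes by smooth varieties. By Sard's theorem we may choose a point of the base that is a regular value for every stratum. Let $E$ be the chain at this point. Then every filtration of $E$ extends along every first-order deformation of $E$.

Let $E^{(1)},\dots,E^{(n)}$ be the Harder--Narasimhan factors of $E$, with decreasing slopes. Let $C'\subset C=C(E,E)$ be the subcomplex of maps preserving the filtration, and put $C''=C/C'$. The complex $C'$ governs deformations of the filtered chain, so $\HH^1(C')\to\HH^1(C)$ is onto. The graded pieces of $C'$ are the complexes $C(E^{(i)},E^{(i')})$ with $i\ge i'$. By Lemma \ref{l5}, $\HH^2(C')=0$. Therefore $\HH^1(C'')=0$.

\emph{Step 3. The differential of $C''$ is an isomorphism.}
Let $\mathcal K$ and $\mathcal C$ be its kernel and cokernel. The sheaf $\mathcal C$ is torsion, by the property in Step 1. From $\HH^1(C'')=0$ we get $H^0(\mathcal C)=H^1(\mathcal K)=0$. So $\mathcal C=0$ and $\deg\mathcal K\ge0$.

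The graded pieces of $C''$ are the complexes $C(E^{(i)},E^{(i')})$ with $i<i'$. Tensoring with a line bundle $\mathcal L$ of degree zero preserves slopes and semistability. So there is no nonzero morphism $E^{(i)}\to E^{(i')}\otimes\mathcal L$, and $H^0(\mathcal K\otimes\mathcal L)=0$ for every such $\mathcal L$. By Atiyah's classification \cite{At}, a nonzero bundle of nonnegative degree on an elliptic curve has a section after some twist of degree zero. Hence $\mathcal K=0$.

\emph{Step 4. The differential of $C(F,G)$ is an isomorphism.}
This complex is a quotient of $C''$, so its differential is onto. It suffices to show that its two terms have equal ranks, say $e_0$ and $e_1$.

By Lemma \ref{l5}, the kernel of $C'\to\bigoplus_iC(E^{(i)},E^{(i)})$ has vanishing $\HH^2$. So any first-order deformations of the factors lift to a deformation of the filtered chain. Let $\mathcal L$ be a nontrivial first-order deformation of the trivial line bundle. Keep the factors belonging to $F$ fixed, and tensor those belonging to $G$ with $\mathcal L$. The differential of the deformed $C''$ is still an isomorphism. The determinants of its two terms have been multiplied by $\mathcal L^{e_0}$ and $\mathcal L^{e_1}$. Since $\mathcal L$ has infinite order, $e_0=e_1$.

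\emph{Step 5. Translation.}
Let $t$ be a translation of $\Omega$. There are only finitely many isomorphism types of fibers, so the general fibers of $G$ and $t^*G$ are isomorphic. Hence the differential of $C(F,t^*G)$ is generically an isomorphism. Its two terms have the same degree, by Step 4. So it is an isomorphism at every point. As $t$ is arbitrary, the proposition follows.
\end{proof}

For such $F$ and $G$, and for $-1\le p\le q\le\ell$, write $p\sim q$ if $G_q\to G_p$ is an isomorphism of bundles. This defines an equivalence relation on $\{-1,\dots,\ell\}$.

\begin{lemma}\label{l6}
For each class $c=\{c_0<\dots<c_t\}$, the maps
\begin{equation}\label{iso}
F_{c_{i+1}}\to F_{c_i+1}\quad(0\le i<t),\qquad F_{c_t+1}\to F_{c_0}
\end{equation}
are isomorphisms. Moreover,
\begin{equation}\label{key}
\theta(F)=-\sum_c\Big(J_{c_0c_t}+\sum_{i=0}^{t-1}I_{c_i+1,\,c_{i+1}}\Big).
\end{equation}
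\end{lemma}

\begin{proof}
Different classes do not cross. Indeed, suppose that $p<p'<q<q'$, $p\sim q$, and $p'\sim q'$. Then $G_q\to G_{p'}$ is both injective and surjective on fibers, so $p'\sim q$.

Let $(p,q]$ be a summand of any fiber of $F$. By Proposition \ref{p1} and \eqref{int}, $p\sim q$. So either $p,q\in c$, or $c$ lies strictly between $p$ and $q$, or $c$ is disjoint from $[p,q]$. In each case $(p,q]$ contains both or neither of $c_i+1$ and $c_{i+1}$. It also contains both or neither of $c_0$ and $c_t+1$. This proves \eqref{iso}.

Write $[\,\cdot\,]$ for the pair (rank, degree), and put
\[
F^c_j=\sum_{p\in c,\ p\ge j}\big([F_p]-[F_{p+1}]\big).
\]
Then $\sum_cF^c_j=[F_j]$. By \eqref{iso} the sum defining $F_j^c$ telescopes. It vanishes unless $c_0<j\le c_t$. For $c_i<j\le c_{i+1}$ it equals
\[
[F_{c_{i+1}}]-[F_{c_0}]=[E_{c_{i+1}}]-[E_{c_0}],
\]
because $G_{c_{i+1}}\cong G_{c_0}$. Write the last expression as $([E_j]-[E_{c_0}])-([E_j]-[E_{c_{i+1}}])$. Apply $\theta_j$ and sum over $j$ and $c$. By \eqref{IJ}, the result is \eqref{key}.
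\end{proof}

\subsection{Sufficiency when $a>0$}

By \cite[Theorem 3.1]{AG}, a polystable chain with $\theta=0$ carries Hermitian metrics satisfying
\begin{equation}\label{hk}
B_j=2\mu^2\alpha_j\big(\phi_{j+1}\phi_{j+1}^*-\phi_j^*\phi_j\big)+\frac{2\pi b_j}{|\Omega|} .
\end{equation}
For $b_j=\tau\alpha_j$, this is \eqref{ch}.

Assume the conditions of Theorem \ref{t4}(i). The parameters $\alpha_j=a^2+j$ and $b_j=\tau\alpha_j$ satisfy \eqref{par}. If $p<q$ and $N_p=N_q$, then
\begin{equation}\label{sum}
0\le I_{pq}+J_{pq}=(d_q-d_p)\sum_{j=p}^q\frac1{\alpha_j} .
\end{equation}
So Proposition \ref{p1} applies. Its chain $E$ has $\theta(E)=I_{0,\ell+1}=0$. A proper nonzero term $F$ of the Harder--Narasimhan filtration would then have $\theta(F)>0$, which contradicts \eqref{key}. Hence $E$ is semistable. The direct sum of its Jordan--H\"older factors is polystable and has the same ranks and degrees. It therefore carries a solution.

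\section{Sufficiency in the limiting case $a=0$}

Assume the conditions of Theorem \ref{t4}(ii). Keep $\alpha_j=j$ and $b_j=\tau j$ for $j\ge1$, and put
\[
\alpha_0=\vep\in(0,\tfrac12],\qquad b_0=-\vep I_{1,\ell+1}/N_0\le0 .
\]
Then \eqref{par} holds and $\theta(E)=0$. The hypothesis of Proposition \ref{p1} follows from \eqref{sum} for $p\ge1$, and from $d_q\ge0=d_0$ for $p=0$. Let $E$ be the chain that it provides. Below, $C$ is independent of $\vep$.

All the $I_{pq}$ and $J_{pq}$ in \eqref{key} are nonnegative, except possibly
\[
I_{0q}=\frac{d_q}{\vep}-\frac{N_0-N_q}{N_0}I_{1,\ell+1}+I_{1q}\ge-C\qquad(1\le q\le\ell).
\]
Such a term occurs only for the class with $c_0=-1$, and only if $c_1=q\ge1$. Every proper nonzero term $F$ of the filtration has $\theta(F)>0$, so for each $F$ this case must occur. Then $G_0\ne0$, because $0\not\sim-1$. Also $G_q=0$, so \eqref{iso} gives $F_0\cong F_q=E_q\ne0$. Thus
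\[
0<\theta(F)=-\theta(G)\le C,
\]
and the denominators in the slopes of $F$ and $G$ are both at least $1/\vep$. Applying this to the first and last proper terms, we see that all Harder--Narasimhan slopes of $E$ are $O(\vep)$.

Replace each Harder--Narasimhan factor by the sum of its Jordan--H\"older factors. If its slope is $s$, solve \eqref{hk} on it with $b_j-s$ in place of $b_j$. The direct sum has the prescribed ranks and degrees, and it satisfies
\[
B_0=2\mu^2\vep\,\phi_1\phi_1^*+O(\vep),\qquad B_j=2\mu^2jm_j+O(\vep)\quad(j\ge1),
\]
uniformly on $\Omega$. The first equality in \eqref{i3}, together with \eqref{i1}, again gives $\Delta|\phi|^2\ge c|\phi|^4-C$. So $\phi$ and the curvatures are bounded independently of $\vep$.

Fix an exponent $p>2$ and let $\vep\to0$. By Uhlenbeck's compactness theorem \cite{U}, after gauge transformations a subsequence of the connections converges weakly in $W^{1,p}$, and hence uniformly. By the Cauchy--Riemann equation the $\phi_j$ are bounded in $W^{2,p}$, so a further subsequence converges uniformly. The limit is defined on the same smooth bundles and solves \eqref{ch} with $a=0$. By elliptic regularity it is smooth in a suitable gauge. This completes the proof of Theorem \ref{t4}.

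\section{Some examples}

We take the gauge group $U(N)\times U(N)$. Any chain with $a=0$ and $\sum N_j=N$ fits into this group, once a trivial inert summand of rank $N_0$ is added to $\hat V$.

First let all $N_j=1$ and $\ell=N-1$. A flag \eqref{flag} is then a chain of ideals. It is determined by the zeros of $f_1,\dots,f_\ell$, and $d_j=n_1+\dots+n_j$. Formula \eqref{dim} gives the dimension $2\sum n_i$, and the unbroken $U(1)$ acts trivially. So in this vacuum the solutions of \cite{HY} are all the finite-energy solutions. The additional $\C P^1$ of solutions in \cite{ak} comes from rotating $(Y^1,Y^2)$. Such a rotation changes the preserved supersymmetry, and hence the system \eqref{b1}--\eqref{b3}.

Over $\Omega$, with the same ranks and any $a\ge0$, the inequalities of Theorem \ref{t4} reduce to $n_i=d_i-d_{i-1}\ge0$ and $t_i:=I_{i,\ell+1}\ge0$. The vector $\mathbf t$ solves $R\mathbf t=\tau\mathbf 1-\mathbf n$. By \eqref{quant}, $f_i\not\equiv0$ exactly when $t_i>0$, and these strict inequalities are the condition of \cite{HY}. When $a>0$ there is the further equation $I_{0,\ell+1}=0$, with integer $d_j$. It expresses flux quantization for the gauge fields, which the scalar system \eqref{hy} does not detect.

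Next let $(N_0,N_1)=(N-1,1)$ and $d_1=n$. The module $M_1$ is generated by a vector of $N-1$ polynomials, and
\[
\dim_{\mathbb R}\mathcal M=2(N-1)n .
\]
This is the largest possible dimension at the energy $k\mu n$, since $N_{j-1}-N_{j+1}\le N-1$ in every vacuum. So the dimension does depend on $N$, as anticipated in \cite{HY}. For $N\ge3$ and $n\ge1$, the magnetic field of a general solution decays like $|x|^{-4}$. Exponential decay is therefore a special feature of the ansatz.

Finally take $N=6$, $a=0$, and $(N_0,N_1,N_2)=(3,2,1)$. On the plane all $d_1,d_2\ge0$ occur, and $\dim_{\mathbb R}\mathcal M=4(d_1+d_2)$. Over $\Omega$, a solution exists if and only if
\[
d_1\ge0,\qquad 0\le d_2\le2\tau,\qquad 2d_1+d_2\le6\tau,\qquad d_1-d_2\le\tau .
\]
The bounds $d_2\le2\tau$ and $2d_1+d_2\le6\tau$ come from integrating the traces of the equations, as in the scalar case. The last bound cannot be obtained in this way.

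\end{document}
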